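\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Neumaier graphs with fixed clique size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue for Neumaier graphs of Wilson's existence theorem for designs.
There is an absolute constant $C_0$ such that, for each fixed nexus $e\ge2$ and each fixed clique size $s\ge e^{C_0}$, every sufficiently large parameter set that satisfies the elementary counting and divisibility conditions is realised by a strictly Neumaier graph.
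In fact, it is realised by $2^{\Omega(v^2)}$ non-isomorphic graphs, where $v$ is the order.
These appear to be the first infinite families of strictly Neumaier graphs with bounded clique number.
Our method also gives a general existence theorem for edge-regular graphs, which applies to graphs of positive edge density.
\end{abstract}

\section{Introduction}

Call a graph on $v$ vertices $(v,k,\lambda)$-\textbf{edge-regular} when all its vertices have degree $k$ and all its edges lie in exactly $\lambda$ triangles.
A clique $C$ is $e$-\textbf{regular} when all vertices outside $C$ have the same number $e>0$ of neighbours in $C$.
An edge-regular graph that is not complete and contains an $e$-regular clique of order $s$ is a \textbf{Neumaier graph} with \textbf{parameters} $(v,k,\lambda;e,s)$, and $e$ is its \textbf{nexus}.
Neumaier~\cite{Neumaier} showed that $s$ is then the clique number, and asked whether such a graph has to be strongly regular.
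Those that are not are called \textbf{strictly Neumaier}.

The first strictly Neumaier graphs were found by Greaves and Koolen~\cite{GK1,GK2}.
They have nexus $1$, as do the families in~\cite{ACDKV,ACDKZ,EGKM}.
Evans, Goryainov, and Panasenko~\cite{EGP} obtained each power of $2$ as a nexus.
Greaves and Tan~\cite{GT1} used cyclotomy to obtain each nexus up to $20$, and later found an infinite family of coherent rank five~\cite{GT2}; see also~\cite{EGRZ}.
These constructions are algebraic and reach only special parameters.
As far as we know, the clique size tends to infinity in every infinite family in the literature.

The basic problem in the subject is to decide which parameter sets occur; see the tables in~\cite{ACDKZ,ADZ}.
Double counting shows that
\begin{gather}
s(k-s+1)=(v-s)e,\qquad (s-1)(\lambda-s+2)=(k-s+1)(e-1),\label{eqn:count}\\
2\mid vk,\qquad 2\mid k\lambda,\qquad 6\mid vk\lambda.\label{eqn:div}
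\end{gather}
We call a tuple of positive integers with $e<s<v$ \textbf{admissible} if it satisfies \eqref{eqn:count} and \eqref{eqn:div}.
For fixed $s>e\ge2$ there are infinitely many admissible tuples, since $\lambda-s+2$ may be any positive multiple of $6e(e-1)$.
Along these tuples, $k/v\to e/s$ and $\lambda/k\to(e-1)/(s-1)$.
A graph with such parameters is therefore dense and has bounded clique number, and each of its edges imposes an exact equation.
Apart from complete multipartite graphs, only finitely many strongly regular graphs have a regular clique of a given order (see Proposition~\ref{pro:finite}).
Our main result shows that strictly Neumaier graphs behave quite differently.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property.
Let $e\ge2$ and $s\ge e^{C_0}$.
Then every admissible tuple $(v,k,\lambda;e,s)$ with $v$ sufficiently large in terms of $s$ is the parameter set of a strictly Neumaier graph.
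Moreover, there are at least $2^{\lambda^2}/v!$ pairwise non-isomorphic such graphs of diameter $3$.
\end{theorem}

For fixed $s$, the number $2^{\lambda^2}/v!$ is $2^{\Omega(v^2)}$.
Theorem~\ref{thm:main} settles the existence problem for each such pair $(e,s)$ up to finitely many cases, as Wilson's theorem~\cite{Wilson75} does for $2$-designs with a given block size and index.
The hypothesis $e\ge2$ is necessary, since for each $s\ge3$ there are only finitely many Neumaier graphs with nexus $1$ (see Proposition~\ref{pro:finite}).

The proof also yields the following result, in which $k/\lambda$ and $v/k$ may both be bounded.

\begin{theorem}\label{thm:erg}
There is an absolute constant $C_1$ such that a $(v,k,\lambda)$-edge-regular graph exists whenever \eqref{eqn:div} holds and
\[
\lambda\ge C_1,\qquad k\ge C_1\lambda,\qquad v\ge k\exp\big(C_1\sqrt{\log(k/\lambda)}\big).
\]
\end{theorem}

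Our strategy of building most of the object and then correcting it with gadgets is familiar from design theory~\cite{Keevash,Wilson75}.
Most of our edges come from a blow-up of the graph that Ruzsa and Szemer\'edi~\cite{RS} built from Behrend's sets~\cite{Behrend}.
The difficulty lies in the corrections.
A gadget whose edges lie in $\lambda$ triangles has more than $\lambda$ vertices, and in Theorem~\ref{thm:main} the ratio $v/\lambda$ is bounded.
Hence there is room for only boundedly many gadgets, and these must correct arbitrary residues modulo $\lambda$.
We achieve this by letting an unbounded number of small pieces, with total order $O(\lambda)$, share one large set of neighbours.

The paper is organised as follows.
In Section~\ref{sec:pads}, we introduce these pieces.
In Section~\ref{sec:complete}, we use them to put every edge of a graph into exactly $\lambda$ triangles.
In Section~\ref{sec:regular}, we make the resulting graph regular of a prescribed order and prove Theorem~\ref{thm:erg}.
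In Section~\ref{sec:neumaier}, we construct the regular clique and prove Theorem~\ref{thm:main}.
We end with finiteness results and open questions.

\section{Pads and cones}\label{sec:pads}

Until the end of Section~\ref{sec:neumaier}, we assume that $\lambda$ exceeds a large absolute constant.
Constants implied by $O(\cdot)$ are absolute, while those implied by $O_s(\cdot)$ may depend on $s$.
We write $\Sigma f$ for the sum of the values of a function $f$, and $\one_Z$ for the indicator function of a set $Z$.
A $\lambda$-\textbf{set} is a set of size $\lambda$, and a $\lambda$-\textbf{graph} is a graph, not necessarily regular, each of whose edges lies in exactly $\lambda$ triangles.
A set is \textbf{complete} to another if all edges between them are present.
New vertices have only the neighbours that we specify.

\subsection{Pads}

Let $B$ be a set of vertices and let $\varphi\colon B\to\{0,\dots,\lambda\}$.
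A \textbf{pad} for $\varphi$ is a triangle-free graph on $B$ and some new vertices, in which $B$ is independent, each $b\in B$ has degree $\varphi(b)$, and each new vertex has degree $\lambda$.

\begin{lemma}\label{lem:pad}
Let $1\le c\le\lambda$, and suppose that $\varphi\le c$ with equality at $3\lambda$ or more vertices.
Suppose that $0\le m\le c^2$ and $\lambda\mid\Sigma\varphi+2m$.
Then $\varphi$ has a pad with $(\Sigma\varphi+2m)/\lambda$ new vertices and $\Sigma\varphi+m$ edges, whose new vertices induce a bipartite graph.
\end{lemma}
\begin{proof}
Choose disjoint $\lambda$-sets $B_1,B_2\subset B$ on which $\varphi=c$.
Take sets $Y_1$ and $Y_2$ of $c$ new vertices each, and put any $m$ edges between them.
Join each $y\in Y_i$ to enough vertices of $B_i$ to give it degree $\lambda$.
Each $b\in B$ now lacks $\varphi'(b)$ neighbours, where $0\le\varphi'\le c$.
We have $\Sigma\varphi'=\Sigma\varphi+2m-2\lambda c=\lambda N$ for some integer $N\ge c$.
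Arrange $N$ further new vertices in a circle, and let each $b\in B$ in turn be joined to the next $\varphi'(b)$ of them.
We go round the circle exactly $\lambda$ times.
There is no triangle because $B_1\cap B_2=\emptyset$.
\end{proof}

A value $m<\lambda$ with $\lambda\mid\Sigma\varphi+2m$ exists whenever $\lambda$ is odd or $\Sigma\varphi$ is even.

\begin{corollary}\label{cor:pad}
\begin{enumerate}
\item[(i)] If $|B|\le\lambda$, and $\lambda$ is odd or $\Sigma\varphi$ is even, then $\varphi$ has a $3$-colourable pad of order $O(\lambda)$.
\item[(ii)] If $h\lambda$ is even, then there is a $3$-colourable, triangle-free, $\lambda$-regular graph whose order is $O(\lambda)$ and is congruent to $h$ modulo $2\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), add $3\lambda$ new vertices to $B$, give them the value $\lambda$, and apply Lemma~\ref{lem:pad} with $c=\lambda$.
For (ii), take $\varphi=\lambda$ on a set of suitable size in $[3\lambda,4\lambda)$, with $m=0$ if $h$ is even and $m=\lambda/2$ if $h$ is odd.
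\end{proof}

Suppose that, in some graph, an independent $\lambda$-set $Z$ is complete to an independent set $B$.
To \textbf{attach a cone} $(Z,B,\varphi)$ is to add a pad $H$ for $\varphi$ and join $Z$ to all the new vertices of $H$.
Unless stated otherwise, $H$ is taken from Corollary~\ref{cor:pad}(i).
The triangles created are precisely those formed by a vertex of $Z$ and an edge of $H$.
This gives the following lemma, which we use without further reference.

\begin{lemma}
Attaching a cone $(Z,B,\varphi)$ creates $\lambda|E(H)|$ triangles.
Each new edge lies in exactly $\lambda$ triangles, each edge $zb$ with $z\in Z$ and $b\in B$ gains $\varphi(b)$ triangles, and no other edge is affected.
\end{lemma}

\subsection{Sums of $\lambda$-sets}

In this subsection, $U$ is a set of size $2\lambda$.

\begin{lemma}\label{lem:binary}
Let $\psi\colon U\to\mathbb Z$ satisfy $\Sigma\psi=0$ and $|\psi|\le2^\ell$.
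Then there are $\lambda$-sets $Z_i,Z_i'\subset U$ such that
\[
\psi+2^{\ell+1}-1=\sum_{i=0}^{\ell}2^i\big(\one_{Z_i}+\one_{Z'_i}\big).
\]
\end{lemma}
\begin{proof}
If $\ell=0$, put the points with $\psi=1$ into both sets and share the points with $\psi=0$ equally between them.
Otherwise, $\psi$ has an even number of odd values, so there is $\sigma\colon U\to\{0,\pm1\}$ with $\Sigma\sigma=0$ and $\sigma\equiv\psi\pmod2$.
Apply the case $\ell=0$ to $\sigma$, and apply induction to $(\psi-\sigma)/2$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $\kappa\in\{1,2\}$, and let $g\colon U\to\kappa\mathbb Z$ satisfy $0.99\lambda\le g\le\lambda$ and $\kappa\lambda\mid\Sigma g$.
Then $g=\sum_tc_t\one_{Z_t}$, where the $Z_t$ are $\lambda$-sets and the $c_t$ are multiples of $\kappa$ in $[\sqrt\lambda,\lambda]$.
In particular, $\sum_tc_t=\Sigma g/\lambda\le2\lambda$.
\end{lemma}
\begin{proof}
After subtracting the indicator function of a $\lambda$-set if necessary, the function $g/\kappa$ has an integer mean.
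Subtract this mean and apply Lemma~\ref{lem:binary} with $2^\ell\le\lambda/(40\kappa)$.
We obtain $g=c+\sum_jw_j\one_{Z_j}$ with $O(\log\lambda)$ terms, where $c\ge\lambda/2$ and the $w_j\ge0$ are multiples of $\kappa$.
Write $c=\sum_jc_j$, where each $c_j\ge\sqrt\lambda$ is a multiple of $\kappa$.
Give $Z_j$ the weight $w_j+c_j$ and $U\setminus Z_j$ the weight $c_j$.
No weight exceeds $\lambda$, since $g\le\lambda$.
\end{proof}

\begin{corollary}\label{cor:load}
Let $U$ be independent and complete to an independent set $B$ with $3\lambda\le|B|\le6\lambda$.
Let $g$ be as in Lemma~\ref{lem:heavy}, where $\kappa=2$ if $\lambda$ is even and $|B|$ is odd.
By attaching cones, we can add exactly $g(u)$ triangles to each edge $ub$ with $u\in U$ and $b\in B$.
Altogether there are $O(\lambda)$ new vertices, and they induce a bipartite graph.
\end{corollary}
\begin{proof}
Attach the cones $(Z_t,B,c_t)$, with pads given by Lemma~\ref{lem:pad} for some $m<\lambda\le c_t^2$.
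The pad for $c_t$ has at most $6c_t+2$ new vertices.
\end{proof}

\section{Completing a graph to a $\lambda$-graph}\label{sec:complete}

All graphs in this section have at most $\lambda$ triangles on each edge.
The \textbf{need} of an edge is $\lambda$ minus the number of triangles containing it.
A graph with $E$ edges and $T$ triangles has total need $\lambda E-3T$.
Hence attaching cones, or adding edges that lie in no triangle, preserves the total need modulo $\lambda$.

A \textbf{demand} $(A,B,f)$ consists of independent sets $A$ and $B$, each of size at most $\lambda$ and complete to the other, and a function $f\colon A\to\{0,\dots,\lambda\}$.
It asks for $f(a)$ further triangles on each edge $ab$ with $a\in A$ and $b\in B$.
When $\lambda$ is even, we require as part of the definition that
\begin{equation}\label{eqn:parity}
\text{all values of $f$ are even, \quad or \quad both $|B|$ and $\Sigma f$ are even.}
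\end{equation}
A \textbf{small extension} adds $O(\lambda)$ vertices that induce a graph of chromatic number $O(1)$, adds no edge between old vertices, and creates triangles only by attaching cones.

\subsection{Meeting demands}

\begin{lemma}\label{lem:shrink}
A demand $(A,B,f)$ can be met exactly by a small extension whose new vertices have no old neighbours outside $A\cup B$.
All new edges have need $0$, except for $O(1)$ edges between new vertices, whose needs are even if $\lambda$ is even.
\end{lemma}
\begin{proof}
We first meet the demand at the cost of leaving $O(1)$ stars of new vertices.
Each star will have $4\lambda-|B|$ independent leaves, and its edges will have a constant need, which is even if $\lambda$ is even.

We can write $f$ as a sum of $O(1)$ functions that are bounded by $\lambda/100$ and define demands.
(If $\lambda$ is even, first split off the indicator function of the odd values.)
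Thus we may assume that $f\le\lambda/100$.
Add a set $B'$ of $4\lambda-|B|$ new vertices, complete to $A$.
Partition $B\cup B'$ into four $\lambda$-sets $Z$ and attach the cones $(Z,A,f)$.
This meets the demand, and each edge from $a\in A$ to $B'$ has need $\lambda-f(a)$.

Extend $A$ by new vertices to an independent set $U$ of size $2\lambda$ that is complete to $B'$.
Let $g(u)$ be the need of the edges from $u\in U$ to $B'$.
Put $\kappa=2$ if $\lambda$ is even and $|B|$ is odd, and $\kappa=1$ otherwise.
Lower $g$ at $400$ of the new vertices of $U$, by at most $\lambda/100$ each, so that $\kappa\lambda\mid\Sigma g$.
If $\lambda$ is even, then $\Sigma g$ is even by \eqref{eqn:parity}, so we may lower by even amounts.
Now apply Corollary~\ref{cor:load} to $U$ and $B'$.
What remains is a star with leaf set $B'$ at each of the $400$ vertices, as claimed.

A star with centre $x$ splits into at most four demands of the form $(A_1,\{x\},f_1)$.
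Apply the same procedure to each of them.
We are left with $O(1)$ stars, each with some centre $y$, a set $B''$ of $4\lambda-1$ leaves, and a constant need $f_2$.
Join a new vertex $z$ to $y$, partition $B''\cup\{z\}$ into four $\lambda$-sets $Z$, and attach the cones $(Z,\{y\},f_2)$.
Only the edge $yz$ remains, with need $\lambda-f_2$.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that two edges have needs $f_1$ and $f_2$, which are even if $\lambda$ is even.
A small extension, attached only to the ends of these edges, reduces both needs to $0$.
All new edges have need $0$, except for one, whose need is congruent to $f_1+f_2$ modulo $\lambda$.
\end{lemma}
\begin{proof}
First suppose that the edges are $a_1b$ and $a_2b$.
Below, $x$ is a new vertex and $T,T_1,T_2$ are sets of $\lambda-1$ new vertices, all joined to $b$.
If $f_1+f_2\le\lambda$, attach the cones
\[
(T\cup\{a_i\},\{b\},f_i)\quad(i=1,2)\qquad\text{and}\qquad(T\cup\{x\},\{b\},\lambda-f_1-f_2).
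\]
Otherwise, attach the cones $(T_i\cup\{a_i\},\{b\},f_i)$ and $(T_i\cup\{x\},\{b\},\lambda-f_i)$ for $i=1,2$.
In both cases, only $xb$ retains a need, namely $f_1+f_2$ or $f_1+f_2-\lambda$.

With one edge in place of two, the first construction moves the need of an edge $ab$ to an edge $xb$ with $x$ new.
A second application moves it to an edge $yx$, where all neighbours of $y$ are new.
Do this to each of two arbitrary edges, obtaining $y_1x_1$ and $y_2x_2$.
The neighbourhoods of $y_1$ and $y_2$ are disjoint and have no edges between them.
Hence identifying $y_1$ with $y_2$ creates no triangle, and we are in the first case.
\end{proof}

\begin{proposition}\label{pro:complete}
Suppose that the needs of a graph $G$ are the sum of $M\ge1$ demands.
Then $G$ is an induced subgraph of a $\lambda$-graph whose other vertices can be partitioned into sets $X_1,\dots,X_M$ with the following properties.
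Each $X_i$ has size $O(\lambda)$ and chromatic number $O(1)$.
Every neighbour of a vertex of $X_i$ belongs to the $i$th demand or to $X_{i-1}\cup X_i\cup X_{i+1}$.
\end{proposition}
\begin{proof}
Let $G$ have $T$ triangles, and choose $h\in[0,\lambda)$ with $\lambda\mid T+h$.
If $\lambda$ is even, then the total need is even, and hence so are $T$ and $h$.
If $h>0$, add a disjoint \textbf{book}, that is, an edge $y_1y_2$ complete to an independent set $Q$ of size $h$.
The total need is now divisible by $\lambda$.

We turn the needs of the book into demands.
For $i=1,2$, add a set $T_i$ of $\lambda-1$ new vertices complete to $Q$, and attach the cone $(T_i\cup\{y_i\},Q,\lambda-1)$.
Split $T_1\cup T_2$ into sets $A_1$ and $A_2$ of sizes $\lambda$ and $\lambda-2$.
The remaining needs form the demands $(A_1,Q,1)$, $(A_2,Q,1)$, and $(\{y_1\},\{y_2\},\lambda-h)$.
We treat these together with the first demand of $G$, and put their vertices into $X_1$.

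Take the demands in order.
Apply Lemma~\ref{lem:shrink} to the $i$th demand.
Then use Lemma~\ref{lem:merge} to merge the $O(1)$ resulting edges with each other and with the edge left by the previous step.
Put all the vertices added into $X_i$.
At the end a single new edge remains, and its need is divisible by $\lambda$.
If its need is $\lambda$, then it lies in no triangle and we delete it.
\end{proof}

\subsection{Adjusting the number of edges and the degrees}

\begin{lemma}\label{lem:edges}
If $3\mid j\lambda$, then there is a $\lambda$-graph with $O(\lambda)$ vertices and chromatic number $O(1)$ whose number of edges is congruent to $j$ modulo $3\lambda$.
\end{lemma}
\begin{proof}
First suppose that $3\mid j$, and choose an even $b\in[4\lambda,6\lambda)$ with $-3b/2\equiv j\pmod{3\lambda}$.
Take independent sets $B$, $U$, and $T$ of sizes $b$, $2\lambda$, and $\lambda-1$, with $U\cup T$ complete to $B$.
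Choose $400$ vertices $x_i\in U$ and integers $f_i\in[\sqrt\lambda,\lambda/100]$ with sum $\lambda$.
Apply Lemma~\ref{lem:heavy} to $\lambda-\sum_if_i\one_{\{x_i\}}$ with $\kappa=1$, and add the sets $T\cup\{x_i\}$ with weights $f_i$.
We obtain $\lambda$-sets $Z_t$ with weights $c_t\ge\sqrt\lambda$ that cover each vertex of $U\cup T$ with total weight $\lambda$.
Hence $\sum_tc_t=3\lambda-1$.

Attach the cones $(Z_t,B,c_t)$, using Lemma~\ref{lem:pad} with $m<\lambda$ and $m\equiv-bc_t/2\pmod\lambda$.
The result is a $\lambda$-graph of order $O(\lambda)$ and bounded chromatic number.
Its pads $H_t$ satisfy $|E(H_t)|\equiv bc_t/2\pmod\lambda$.
It has $\lambda\sum_t|E(H_t)|$ triangles, so its number of edges is $3\sum_t|E(H_t)|\equiv-3b/2\pmod{3\lambda}$.

If $3\nmid j$, then $3\mid\lambda$.
A book with $|Q|=\lambda/3$ has total need divisible by $\lambda$, so we can complete it as in the proof of Proposition~\ref{pro:complete}.
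The number of triangles of the resulting $\lambda$-graph is congruent to $\lambda/3$ modulo $\lambda$, so its number of edges is congruent to $1$ modulo $3$.
Take the disjoint union of one or two copies of it and a graph from the first case.
\end{proof}

\begin{lemma}\label{lem:degrees}
Let $|U|=2\lambda$, and let $\psi\colon U\to\mathbb Z$ satisfy $|\psi|\le10\lambda$ and $\lambda\mid\Sigma\psi$.
Suppose that all values of $\psi$ are even if $\lambda$ is odd.
Then $U$ is an independent set in a $\lambda$-graph of order $O(\lambda)$ and chromatic number $O(1)$ such that
\begin{enumerate}
\item[(i)] modulo $2\lambda$, each $u\in U$ has degree $\psi(u)$ and every other vertex has degree $0$;
\item[(ii)] the number of edges is congruent to $\frac32\Sigma\psi$ modulo $3\lambda^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma=2$ if $\lambda$ is odd, and $\gamma=1$ otherwise.
Subtract a multiple of the indicator function of a $\lambda$-set from $\psi/\gamma$ to make its sum zero, and apply Lemma~\ref{lem:binary} with $30\lambda\le2^\ell\le60\lambda$.
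This gives $\psi=\sum_tw_t\one_{Z_t}$ with $\lambda$-sets $Z_t$ and integers $w_t$ divisible by $\gamma$.
Apart from $O(1)$ exceptional terms, the coefficients are the numbers $\gamma2^i\le\lambda/100$, each occurring twice.

For each exceptional term, make $Z_t$ complete to a new graph from Corollary~\ref{cor:pad}(ii) with $h=w_t$.
The other terms satisfy $\sum_t\sqrt{\lambda w_t}\le0.7\lambda$, so we can choose integers $c_t\ge\sqrt{\lambda w_t}$ for them with sum $\lambda$.
Add a set $B$ of $4\lambda$ new vertices, complete to $U$.
For each of these terms, attach cones $(Z_t,B,c_t)$ and $(U\setminus Z_t,B,c_t)$, using Lemma~\ref{lem:pad} with $m=\lambda w_t/2$ and $m=0$, respectively.
The two pads have $4c_t+w_t$ and $4c_t$ new vertices.

The result is a $\lambda$-graph of order $O(\lambda)$.
Vertices of $B$ have degree $4\lambda$, and the other new vertices have degree $2\lambda$.
On $U$, the degree function is $8\lambda+\sum_tw'_t\one_{Z_t}$, where $w'_t\equiv w_t\pmod{2\lambda}$.
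This proves (i), and shows that the degrees on $U$ have sum congruent to $\Sigma\psi$ modulo $2\lambda^2$.
Every triangle has exactly one vertex in $U$, so exactly two thirds of the edges meet $U$.
This proves (ii).
\end{proof}

\section{Edge-regular graphs with prescribed parameters}\label{sec:regular}

\subsection{Cells}

Fix disjoint sets $C$ and $V$, where $C$ may be empty and $|V|=n$.
We consider graphs on $C\cup V\cup X$, where $X$ is a set of \textbf{auxiliary} vertices with no neighbours in $C$.
The edges that meet $C$ will never change.

Let $q$ be a multiple of $6$ and put $\omega=n/q$.
Order $V$ linearly and cut it into $q$ intervals, called \textbf{cells}, each of size $\lfloor\omega\rfloor$ or $\lceil\omega\rceil$.
Two cells \textbf{clash} if some vertex of $C$ has neighbours in both.
A $\lambda$-graph on $C\cup V\cup X$ has \textbf{width} at most $D$ if the following conditions hold.
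\begin{enumerate}
\item[(W1)] The union of any two consecutive cells is independent.
\item[(W2)] $X$ is partitioned into at most $Dq$ independent \textbf{classes}, each of size at most $\omega$.
\item[(W3)] The \textbf{quotient graph} has maximum degree at most $D$.
Its vertices are the cells and the classes, and two of them are adjacent if they are consecutive cells or are joined by an edge.
\end{enumerate}
In the next two lemmas, $G$ is a $\lambda$-graph of width at most $D\ge10$.
We assume that $q\ge D^9$ and that each cell clashes with at most $q/D^9$ cells.

\begin{lemma}\label{lem:fold}
The auxiliary vertices of $G$ can be identified with vertices of $V$, at most $2D$ with each, without creating loops, multiple edges, or triangles.
The result is a $\lambda$-graph on $C\cup V$ of width at most $3D^2$.
\end{lemma}
\begin{proof}
We inject the classes one at a time into cells, allowing each cell to receive at most $2D$ classes.
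At each stage, the quotient graph has maximum degree at most $\Delta=3D^2$, and at most $q/2$ cells are full.
Let $Y$ be the next class.
Since $q/2+3\Delta^3+\Delta q/D^9<q$, there is a cell $U$ that is not full, is at distance at least $4$ from $Y$ in the quotient graph, and clashes with no cell adjacent to $Y$.
Identify $Y$ with a subset of $U$.

The distance condition preserves (W1) and rules out loops and multiple edges.
A new triangle would require an edge $zz'$ such that $z$ has a neighbour in $Y$ and $z'$ has a neighbour in $U$.
Here $z\notin C$.
If $z'\notin C$, then $Y$ and $U$ are at distance at most $3$.
If $z'\in C$, then the cell containing $z$ clashes with $U$.
Both possibilities have been excluded.
\end{proof}

We refer to an application of Lemma~\ref{lem:fold} as \textbf{folding}.

\begin{lemma}\label{lem:round}
Suppose that $X=\emptyset$.
Let $T_1,\dots,T_m$ be subsets of $V$, where $3\mid m$ and $m\ge q/2$.
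Suppose that each of them lies in two consecutive cells, and that no cell meets two of them.
Then they can be grouped into triples so that adding any tripartite $\lambda$-graph on each triple, with the three sets as its parts, gives a $\lambda$-graph of width at most $D+4$.
\end{lemma}
\begin{proof}
Call two of the sets incompatible if they meet cells that clash or are at distance at most $2$ in the quotient graph.
Each set is incompatible with at most $2(1+D+D^2+q/D^9)\le m/3-1$ others.
By the Corr\'adi--Hajnal theorem~\cite{CH}, a graph of order $m$ and minimum degree at least $2m/3$ can be partitioned into triangles.
Hence we can form triples of pairwise compatible sets.

No old edge lies inside the union of a triple, so a triangle with two new edges lies in one of the added graphs.
The ends of a new edge have no common neighbour in $G$, so no triangle has exactly one new edge.
Each cell gains at most four neighbours in the quotient graph, and (W1) is preserved.
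\end{proof}

\subsection{Making the graph regular}

\begin{proposition}\label{pro:regular}
There is an absolute constant $K$ with the following property.
Let $D\ge10$ and $v=|C|+n$, and let $(v,k,\lambda)$ satisfy \eqref{eqn:div}.
Suppose that each cell clashes with at most $q/D^K$ cells and that
\begin{equation}\label{eqn:room}
q\ge D^K,\qquad k\ge D^K\lambda,\qquad n\ge qk\exp\big(K\sqrt{\log(k/\lambda)}\big).
\end{equation}
Let $G$ be a $\lambda$-graph of width at most $D$ in which the vertices of $C$ have degree $k$ and all other vertices have degree at most $D\lambda$.
Then there is a $(v,k,\lambda)$-edge-regular graph on $C\cup V$ with the same edges meeting $C$ as $G$.
It has two non-adjacent vertices with no common neighbour.
\end{proposition}
\begin{proof}
All widths below are $D^{O(1)}$, so Lemmas~\ref{lem:fold} and~\ref{lem:round} apply if $K$ is large enough.
Note that $\omega\ge D^K\lambda$.
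At each stage, the number of \textbf{missing edges} is $vk/2$ minus the current number of edges.

\medskip\noindent\emph{Step 1: the number of edges.}
Both $\lambda vk/2$ and $\lambda|E(G)|$ are divisible by $3$.
By Lemma~\ref{lem:edges}, we can add a disjoint auxiliary $\lambda$-graph so that the number of missing edges is divisible by $3\lambda$.
Now fold.

\medskip\noindent\emph{Step 2: the degrees modulo $2\lambda$.}
Put $d(x)=k-\deg x$ for $x\in V$.
Then $\Sigma d=3\lambda\Theta$ for some even integer $\Theta$.
If $\lambda$ is odd, then $k$ and all degrees in a $\lambda$-graph are even, so $d$ takes even values.
Since $\Sigma d\equiv\lambda\Theta\pmod{2\lambda}$, there is a function $\varphi\colon V\to[0,4\lambda)$ with
\[
\varphi\equiv d\pmod{2\lambda}\qquad\text{and}\qquad\Sigma\varphi\equiv\lambda\Theta\pmod{2\lambda^2}.
\]
Indeed, take least residues and add $2\lambda$ at fewer than $\lambda$ vertices.

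Cover $V$ by intervals $I_1,I_2,\dots$ of size $2\lambda$, so that consecutive intervals overlap and each vertex lies in at most three of them.
These sets are independent by (W1).
Assign each value of $\varphi$ to the first interval containing its vertex.
Then, going along the intervals, pass the residue modulo $2\lambda$ of the sum on each interval to the next one, through a common vertex.
This gives $\varphi=\sum_j\psi_j$, where $\psi_j$ is supported on $I_j$ and satisfies the hypotheses of Lemma~\ref{lem:degrees}.
Attach the graph given by that lemma to each $I_j$, with new auxiliary vertices.
The number of edges added is congruent to $3\lambda\Theta/2$ modulo $3\lambda^2$, so the number of missing edges becomes divisible by $3\lambda^2$.
Add fewer than $q/3$ disjoint auxiliary copies of $K_{\lambda,\lambda,\lambda}$ to make it divisible by $q\lambda^2$.

The intervals that start in a given cell carry $O(\omega)$ auxiliary vertices, which can be arranged in $O(1)$ classes.
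Hence we can fold again.
All auxiliary degrees are multiples of $2\lambda$.
Therefore, we now have
\begin{equation}\label{eqn:slots}
k-\deg x=2\lambda a(x)\quad(x\in V),\qquad\text{where $a$ is integer-valued and } q\lambda\mid\Sigma a.
\end{equation}
Moreover, all degrees in $V$ are at most $2D'\lambda$ for some integer $D'$ with $10\le D'\le D^{O(1)}$.
From now on we add only copies of $K_{\lambda,\lambda,\lambda}$, and each $x$ must lie in exactly $a(x)$ of them.

\medskip\noindent\emph{Step 3: most of the edges.}
Put $j=\lfloor k/(2\lambda)\rfloor-4D'$ and $N=\lfloor\omega/\lambda\rfloor$.
Behrend~\cite{Behrend} showed that there is a set of $j$ positive integers, each at most $j\exp(O(\sqrt{\log j}))$, containing no three-term arithmetic progression.
By \eqref{eqn:room}, there is such a set $S\subset[1,N/10]$.

Apply Lemma~\ref{lem:round} to the cells, and consider one triple $U_0,U_1,U_2$.
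For each $\beta\in S$, omit at most $\lambda$ vertices from each $U_i$ so that exactly $N\lambda$ remain.
Since $j\le N$, we can arrange that no vertex is omitted twice.
Cut the remaining vertices of $U_i$, in order, into $\lambda$-sets indexed by $\mathbb Z/N\mathbb Z$.
For each index $t$, place a copy of $K_{\lambda,\lambda,\lambda}$ on the sets of indices $t$, $t+4\beta$, and $t+8\beta$ in $U_0$, $U_1$, and $U_2$, respectively.
These $N$ disjoint copies form the \textbf{layer} of $\beta$.

For a vertex $x$ in position $p\ge0$ of its cell, put $\pi(x)=\lfloor p/\lambda\rfloor$.
In any layer that uses $x$, its set has index $\pi(x)$ or $\pi(x)-1$.
Thus an edge of the layer of $\beta$ from $x\in U_i$ to $y\in U_{i'}$ satisfies
\[
\pi(y)-\pi(x)\equiv4(i'-i)\beta+\varepsilon\pmod N,\qquad|\varepsilon|\le1.
\]
It follows that distinct layers share no edge.
Suppose that a triangle has its edges between $U_0$ and $U_1$, between $U_1$ and $U_2$, and between $U_0$ and $U_2$ in the layers of $\beta_1$, $\beta_2$, and $\beta_3$, respectively.
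Then $4(\beta_1+\beta_2-2\beta_3)$ is congruent modulo $N$ to an integer of absolute value at most $3$.
This forces $\beta_1+\beta_2=2\beta_3$, and hence $\beta_1=\beta_2=\beta_3$.
Therefore the union of the layers is a tripartite $\lambda$-graph.

Add this graph on each triple.
Each vertex lies in $j$ or $j-1$ layers, and $\Sigma a$ decreases by $jNq\lambda$.
Hence \eqref{eqn:slots} still holds, and now $3D'\le a\le4D'+1$.

\medskip\noindent\emph{Step 4: the remaining edges.}
Write $\Sigma a=q\lambda M$.
Give each cell $U$ a total of $\sum_{x\in U}a(x)$ \textbf{slots}.
This number lies between $3D'\lfloor\omega\rfloor$ and $\frac32\lambda M$.
Put $R=20D'$ and write $2M=m_1+\dots+m_R$ with nearly equal terms, so that $\lambda m_\rho\le\omega/2$ for each $\rho$.
List all slots in the order of their cells, and cut the list into segments of lengths $\lambda m_1,\dots,\lambda m_R$, repeated $q/2$ times.
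Each segment meets at most two cells, which are consecutive.
Two segments with the same index $\rho$ are separated by more than $\frac32\lambda M$ slots, so no cell meets both.

Next we assign the slots of each cell to its vertices, so that $x$ receives $a(x)$ slots, no two of them in the same segment.
This asks for a $\{0,1\}$-matrix with prescribed row and column sums, which are at most $4D'+1$ and $\omega/2$, respectively.
The matrix whose entries are the products of these sums divided by their common total has the right sums, and its entries lie in $[0,1]$.
By the integrality theorem for flows, the required matrix exists.

Each segment is now a set of vertices.
For $\rho=1,\dots,R$ in turn, apply Lemma~\ref{lem:round} to the $q/2$ segments of index $\rho$, and place $m_\rho$ disjoint copies of $K_{\lambda,\lambda,\lambda}$ on each triple.
The result is a $k$-regular $\lambda$-graph.
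Its width is $D^{O(1)}$, so there are two cells that do not clash and are at distance at least $3$ in the quotient graph.
Vertices from these two cells are non-adjacent and have no common neighbour.
\end{proof}

\begin{remark}\label{rem:choices}
The identifications made and the edges added in this proof depend on $G$ only through its vertex degrees, its classes and quotient graph, and its edges meeting $C$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Apply Proposition~\ref{pro:regular} to the edgeless graph on $v$ vertices, with $C=X=\emptyset$, $D=10$, and $q=6\cdot10^{\lceil K\rceil}$.
\end{proof}

\section{Neumaier graphs with fixed clique size}\label{sec:neumaier}

Fix $e\ge2$ and $s\ge e^{C_0}$, and let $(v,k,\lambda;e,s)$ be admissible with $v$ large.
Put
\[
n=v-s,\qquad r=k-s+1,\qquad\Lambda=\lambda-s+2,\qquad\lambda'=\lambda-e+1.
\]
By \eqref{eqn:count}, we have $k\lambda=(s-1)(s-2)+2r(e-1)+r\lambda'$, so $r\lambda'$ is even.

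Let $C$ be a set of $s$ points, which will be our clique.
The set $V$ will consist of the blocks of a $2$-$(s,e,\Lambda)$ design on $C$.
That is, $V$ is a family of $e$-subsets of $C$, with repetitions allowed, that covers each pair of points exactly $\Lambda$ times.
By \eqref{eqn:count}, such a design has $n$ blocks and each point lies in $r$ of them.

\subsection{A design with windows}

Let $p\ge200(e+2)$ be a power of $2$ with $s\ge p^{40}$.
We shall choose $p\le e^{O(1)}$ later.
Split $C$ into $p^8$ \textbf{groups} of nearly equal sizes, indexed by the points of the affine space $\operatorname{AG}(8,p)$.
A \textbf{window} is the union of the $p^3$ groups indexed by a $3$-flat.
Let $w\le p^{32}$ be the number of windows.
Let $N_1=wp^{-5}$ and $N_2<N_1$ be the numbers of $3$-flats through one point and through two points, respectively.
Any four points of $C$ lie in a common window, and each window meets at most $wp^{-2}$ windows.

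\begin{lemma}\label{lem:design}
There is a $2$-$(s,e,\Lambda)$ design whose blocks can be partitioned into families $V_W$, one for each window $W$, with the following properties.
\begin{enumerate}
\item[(i)] Every block of $V_W$ is contained in $W$.
\item[(ii)] Each $c\in W$ lies in $r_W(c)=(1\pm0.01)r/N_1$ blocks of $V_W$.
Hence $|V_W|=(1\pm0.02)n/w$.
\item[(iii)] If $\lambda'$ is odd, then every $r_W(c)$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Inside each window, give a pair of points the weight $1/N_1$ if they lie in the same group and $1/N_2$ otherwise.
Summed over all windows, each pair has weight $1$.
The weighted graph on $W$ is a positive combination of a complete graph and a complete multipartite graph of minimum degree at least $(1-2p^{-3})|W|$.

Montgomery~\cite{Montgomery} proved that, for $h\ge4$, a graph of order $N$ and minimum degree at least $(1-1/(100h))N$ has a fractional decomposition into copies of $K_h$.
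Apply this with $h=e+2$, and decompose each clique uniformly into copies of $K_e$.
We obtain rational weights $x(W,B)>0$ on all $e$-subsets $B\subset W$ that decompose the weighted graph on $W$.
The groups have nearly equal sizes, so each point has weighted degree $(1\pm0.005)(s-1)/N_1$ in each of its windows.

Put $\kappa=2$ if $\lambda'$ is odd, and $\kappa=1$ otherwise.
Let $Q$ be a common multiple of $e(e-1)$ and the denominators of $x$, and let $\Lambda_0$ be the least residue of $\Lambda$ modulo $2Q$.
Since $\kappa\mid r$, the number $r_0=\Lambda_0(s-1)/(e-1)$ is a multiple of $\kappa$, and $n_0=r_0s/e$ is an integer.
We claim that there are integer weights $y(W,B)$, possibly negative, that cover each pair with total weight $\Lambda_0$ and cover each point, within each window, with weight divisible by $\kappa$.
We may choose them to depend only on $\Lambda_0$ and $\kappa$, so that they are $O_s(1)$.
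The multiplicities $y+(\Lambda-\Lambda_0)x$ are then positive integers when $\Lambda$ is large, and they define the required design.

To prove the claim, we follow the approach to signed designs of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson73}.
Any two points share a window.
Hence every integer function on $C$ with sum divisible by $e$ is an integer combination of indicator functions of $e$-subsets of windows.
If $\kappa\mid n_0$, we can therefore cover each point with weight $r_0$, using only coefficients divisible by $\kappa$.
If $\kappa=2$ and $n_0$ is odd, then $e$ is even.
In this case, first take all $e$-subsets of one $(e+1)$-subset of a window, and then continue with even coefficients as before.

The errors on the pairs now have sum zero at each point.
Such a function on the edges of $K_s$ is an integer combination of alternating $4$-cycles.
Indeed, subtracting such cycles moves its support into a triangle, where it must vanish.
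An alternating $4$-cycle on points $a,b,c,d$ lies in a window.
It is produced by giving the blocks
\[
F\cup\{a,b\},\quad F\cup\{b,c\},\quad F\cup\{c,d\},\quad F\cup\{d,a\}
\]
alternating signs, where $F$ consists of $e-2$ other points of that window.
These four signed blocks cover each point with weight zero.
This proves the claim.
\end{proof}

Split each $V_W$ into \textbf{couples} of equal blocks and a \textbf{remainder} $R_W$ consisting of distinct blocks.
Then $|R_W|=O_s(1)$.
If $\lambda'$ is odd, then each point lies in an even number of blocks of $R_W$.
Give each couple a \textbf{label} in $\mathbb Z/5\mathbb Z$, distributing the couples of $V_W$ with a given underlying set as equally as possible.
Give the blocks of $R_W$ the label $0$.

\subsection{The neighbourhood of a clique vertex}

For $c\in W$, put $t=\lfloor r_W(c)/(100\lambda)\rfloor$.
Since $r/\lambda\to(s-1)/(e-1)$ and $s\ge p^{40}$, we have $t\ge20e$.
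Divide the blocks of $V_W$ that contain $c$ into $t$ \textbf{chunks} as follows.
Distribute the couples with a given underlying set and label as equally as possible, and put the blocks from $R_W$ into the first chunk.
Every block lies in exactly $e$ chunks, one for each of its points.

The labels divide a chunk into five \textbf{parts}.
Their sizes $n_0,\dots,n_4$ lie between $19\lambda$ and $22\lambda$ and differ by $O_s(1)$.
They are all even if $\lambda'$ is odd.
A point other than $c$ lies in at most $\Lambda/(5t)+O_s(1)\le\lambda/e$ blocks of each part.

\begin{lemma}\label{lem:chunk}
Each chunk for the point $c$ carries a $\lambda'$-regular graph in which adjacent blocks have consecutive labels and meet only in $c$.
\end{lemma}
\begin{proof}
Put $m_i=\lambda'(n_i+n_{i+1}-n_{i+2}+n_{i+3}-n_{i+4})/2$, with indices modulo $5$.
These are integers, and $m_{i-1}+m_i=\lambda'n_i$.
We shall put $m_i$ edges between parts $i$ and $i+1$.
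Prescribe for each block of part $i$ a degree of $\lfloor m_i/n_i\rfloor$ or $\lceil m_i/n_i\rceil$ towards part $i+1$, with total $m_i$, and the rest of its degree $\lambda'$ towards part $i-1$.
All the prescribed degrees lie in $[\lambda/3,\lambda]$.

Consider two consecutive parts, and call a pair of blocks, one from each, allowed if they meet only in $c$.
Each block is in at most $\lambda$ pairs that are not allowed.
Let $F$ be a largest graph of allowed pairs that does not exceed the prescribed degrees.
Suppose that $F$ falls short.
Then it does so at some $x$ in the first part and at some $y$ in the second.
At least $17\lambda$ blocks $y'$ of the second part form an allowed pair $xy'\notin F$.
By maximality, all of them have full degree, so they meet at least $17\lambda^2/3$ edges $x'y'$ of $F$.
For at most $2\lambda^2$ of these edges, the pair $x'y$ is not allowed or belongs to $F$.
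Hence we can replace some edge $x'y'$ by $xy'$ and $x'y$, a contradiction.
\end{proof}

Form a graph on $C\cup V$ by making $C$ a clique, joining each block to its points, and adding the graphs of Lemma~\ref{lem:chunk}.
Each vertex of $C$ has degree $s-1+r=k$, and each block has $e$ neighbours in $C$.
Each chunk induces exactly the graph placed on it.
An edge inside $C$ lies in $s-2+\Lambda=\lambda$ triangles, and an edge from $C$ to $V$ lies in $e-1+\lambda'=\lambda$ triangles.
The labels show that $V$ contains no triangle, so an edge inside $V$ lies in exactly one triangle.

For each chunk $P$, add a set $Z_P$ of $\lambda-1$ auxiliary vertices, complete to $P$.
The edges inside $V$ now have need $0$, and the edges from $Z_P$ to $P$ have need $e-1$.

\begin{lemma}\label{lem:demands}
After adding further auxiliary vertices if necessary, the needs of this graph are a sum of demands with the following properties.
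Every auxiliary vertex and every demand belongs to one window, and every edge outside $C$ that does not meet $C$ stays within one window.
The window $W$ has $O(e|V_W|/\lambda)$ demands and $O(e|V_W|)$ auxiliary vertices, and these vertices induce a graph of chromatic number $O(1)$.
Each vertex outside $C$ has degree $O(e\lambda)$ and lies in $O(e)$ demands.
\end{lemma}
\begin{proof}
The window $W$ has at most $e|V_W|/(100\lambda)$ chunks.
Cut each part of each chunk $P$ into $O(1)$ \textbf{pieces} $A$ of size at most $\lambda$, all of even size if $\lambda'$ is odd.
If $\lambda$ or $e$ is odd, then the demands $(A,Z_P,e-1)$ suffice.

Now suppose that $\lambda$ and $e$ are both even, so that $\lambda'$ is odd.
The triples above then violate \eqref{eqn:parity}.
Choose a vertex $z_P\in Z_P$ for each chunk $P$.
For each couple or non-empty remainder $L$, add a vertex $u_L$.
Join it to the blocks of $L$ and to $z_P$ for every chunk $P$ that meets $L$.
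The new triangles are the sets $\{u_L,x,z_P\}$ with $x\in L\cap P$.
Hence the edges $z_Px$, $u_Lx$, and $u_Lz_P$ have needs $e-2$, $\lambda-e$, and $\lambda-|L\cap P|$, respectively.
All of these are even.

Group the couples of $V_W$ into $O(|V_W|/\lambda)$ batches, each consisting of at most $\lambda/2$ couples with a common label.
For each batch, let $A_1$ be its set of blocks and let $A_2$ be its set of vertices $u_L$.
Add a set $Z$ of $\lambda-e$ vertices, complete to $A_1\cup A_2$.
This meets the needs of the edges $u_Lx$ in the batch.
The needs that remain are the sum of the following demands, each of which satisfies \eqref{eqn:parity}.
\begin{itemize}
\item For each piece $A$ of a chunk $P$: the demands $(A,Z_P\setminus\{z_P\},e-1)$ and $(A,\{z_P\},e-2)$.
\item For each chunk $P$: $O(1)$ demands $(A',\{z_P\},\lambda-2)$, where the sets $A'$ partition the vertices $u_L$ of the couples $L\subset P$.
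\item For each batch: the demands $(A_1,Z,\lambda-1)$ and $(A_2,Z,\lambda-2)$.
\item For each non-empty remainder $L$: the demands $(L,\{u_L\},\lambda-e)$ and $(A'',\{u_L\},f)$, where $A''$ consists of the vertices $z_P$ adjacent to $u_L$ and $f(z_P)=\lambda-|L\cap P|$.
\end{itemize}
The stated bounds follow directly from this list.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the demands of Lemma~\ref{lem:demands} window by window, in a fixed order of the windows, and apply Proposition~\ref{pro:complete}.
We obtain a $\lambda$-graph in which the edges meeting $C$ are unchanged and all degrees outside $C$ are $O(e\lambda)$.

Let $M$ be any $\lambda\times\lambda$ matrix with entries in $\{0,1\}$, and let $J$ be the all-ones matrix.
Let $H_M$ be the $\lambda$-regular bipartite graph with biadjacency matrix
$\left(\begin{smallmatrix}M&J-M\\J-M&M\end{smallmatrix}\right)$.
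Add an auxiliary component consisting of $H_M$ and an independent $\lambda$-set complete to it.
Call the resulting $\lambda$-graph $G_M$.

Put $q=6w$.
Order $V$ first by label and then by window, and cut it into $q$ cells.
The blocks with a given label and window form an independent interval of size $(1.2\pm0.04)\omega$.
Two consecutive cells meet at most three such intervals, and these belong to distinct windows.
Hence (W1) holds.
Each cell meets at most two of the families $V_W$, and each family meets at most $15$ cells.
It follows that each cell clashes with at most $30wp^{-2}=5qp^{-2}$ cells.

The auxiliary vertices of a window, including those from Proposition~\ref{pro:complete}, number $O(e\omega)$ and induce a graph of chromatic number $O(1)$.
They can therefore be arranged in $O(e)$ classes.
Their neighbours belong to the same window, the previous one, or the next one.
The additional component forms three more classes.
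Thus $G_M$ has width at most $D$, and degrees at most $D\lambda$ outside $C$, for some $D=O(e)$ that does not depend on $p$.
We may take $D\ge200(e+2)$.

Now choose $p$ with $D^K\le p\le2D^K$.
Then $q\ge D^K$, each cell clashes with at most $q/D^K$ cells, and $q\le6p^{32}\le e^{O(1)}$.
As $v\to\infty$, we have $k/\lambda\to(s-1)/(e-1)$ and $n/k\to s/e$.
Hence $s\ge p^{40}$ and \eqref{eqn:room} both hold if $C_0$ is a sufficiently large absolute constant.

Proposition~\ref{pro:regular} now gives a $(v,k,\lambda)$-edge-regular graph $\Gamma_M$ in which $C$ is an $e$-regular clique of order $s$.
Every vertex outside $C$ has a neighbour in $C$, and some two non-adjacent vertices have no common neighbour.
Hence $\Gamma_M$ has diameter $3$, so it is not strongly regular.

By Remark~\ref{rem:choices}, we may make the same choices for every $M$.
The edge set of $\Gamma_M$ is then the disjoint union of a fixed set and the image of $E(H_M)$ under a fixed injection of pairs.
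We thus obtain $2^{\lambda^2}$ distinct graphs on $C\cup V$, and they fall into at least $2^{\lambda^2}/v!$ isomorphism classes.
\end{proof}

\section{Finiteness results and questions}

We first justify the two finiteness statements in the introduction.
Both are short consequences of standard results.

\begin{proposition}\label{pro:finite}
Fix $s\ge3$.
Among the Neumaier graphs with clique size $s$,
\begin{enumerate}
\item[(i)] only finitely many are strongly regular and not complete multipartite;
\item[(ii)] only finitely many have nexus $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eqn:count}, we have $v\le sk$.
In (i), the graph is primitive and the regular clique attains the Delsarte bound.
Hence the non-trivial eigenvalues are $\theta=s-1-e$ and $\tau=-k/(s-1)$; see~\cite[Section~1.3]{BCN}.
The multiplicity of $\tau$ is $f=(k+(v-1)\theta)/(\theta-\tau)\le s^3$.
The absolute bound $v\le f(f+3)/2$ now bounds $v$.

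In (ii), we have $\lambda=s-2\ge1$, so there are at most $sv^2$ triangles.
Destroying all of them requires the deletion of at least a third of the edges, which is at least $v^2/(6s)$ edges.
The triangle removal lemma~\cite{RS} states that a graph with $o(v^3)$ triangles can be made triangle-free by deleting $o(v^2)$ edges.
Hence $v$ is bounded in terms of $s$.
\end{proof}

The argument for (ii) also shows that the lower bound on $v/k$ in Theorem~\ref{thm:erg} must tend to infinity with $k/\lambda$.

Theorem~\ref{thm:main} says nothing about pairs with $s<e^{C_0}$, and we have not tried to optimise $C_0$.
The graphs on our chunks are edge-disjoint, which requires $e\lambda'\le k$.
Hence this construction cannot succeed unless $s$ is at least of order $e^2$.

\begin{question}
Does Theorem~\ref{thm:main} remain true under a linear hypothesis $s\ge C_0e$?
\end{question}

\begin{question}
For which pairs $(e,s)$ are there infinitely many strictly Neumaier graphs with nexus $e$ and clique size $s$?
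In particular, are there infinitely many with $(e,s)=(2,4)$, the values for the smallest strictly Neumaier graph~\cite{EGP}?
\end{question}

\end{document}
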